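\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Stable coexistence in convex habitats]{Stable segregated coexistence in convex habitats for Lotka--Volterra competition systems with asymmetric interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

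\begin{abstract}
We consider Lotka--Volterra competition-diffusion systems with equal diffusion rates, identical logistic growth and no-flux boundary conditions. By a theorem of Kishimoto and Weinberger, two species have no stable nonconstant equilibrium in a convex domain. We prove that this fails in the segregation regime for every larger number of species. For each $k\ge3$ we find a smooth convex planar domain and a fixed asymmetric competition matrix for which $k$ species have a positive, linearly stable equilibrium for all sufficiently large values of the competition parameter $\beta$. The spectral gap is independent of $\beta$, and the equilibria segregate near a tree with triple junctions. The result follows from a finite-dimensional stability criterion for such trees. For three species in a rounded equilateral triangle, the criterion is an explicit sign condition.
\end{abstract}
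\maketitle

\section{Introduction}

This article concerns stable spatial patterns for the Gause--Lotka--Volterra system
\begin{equation}\label{LV}
\begin{cases}
\partial_tu_i-\Delta u_i=\mu u_i(1-u_i)-\beta u_i\displaystyle\sum_{j\ne i}\alpha_{ij}u_j&\text{in }D,\\
\partial_nu_i=0&\text{on }\partial D,
\end{cases}
\qquad i=1,\dots,k.
\end{equation}
The habitat $D$ is homogeneous, and the species differ only through the coefficients $\alpha_{ij}>0$. When $\beta$ is large, each single-species state is stable, and nonconstant solutions segregate \cite{DD,CTV}.

Li and Terracini \cite{LT} recently solved the converse problem, with Dirichlet conditions, on an interval and in the radial class: every segregated profile there is a limit of positive equilibria. Their geometries contain no triple junctions, and they do not treat stability. Yet segregation can prevent competitive exclusion in practice only if the pattern is stable. The question whether competitors can coexist in this way in a homogeneous environment is discussed, for example, in the introduction of \cite{LTb}.

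For two species the answer depends on the shape of $D$. Matano and Mimura \cite{MM} found stable patterns in dumbbell domains; see \cite{CF} for segregated states of many species in such domains. In a convex domain, Kishimoto and Weinberger \cite{KW} proved that every stable equilibrium is constant. The same holds for scalar equations \cite{CH,Ma} and for gradient systems \cite{JM}.

For three species, Kishimoto \cite{Ki} obtained stable patterns by bifurcation from a constant state, and Mimura and Fife \cite{MF} constructed layered ones. Both mechanisms need unequal diffusion rates. Under strong competition, the one-dimensional limit problem reduces to a scalar equation \cite{DWZ}. In the plane, asymmetry produces spirals at triple junctions \cite{TVZ}, and the coexistence studied so far is dynamic. We refer to the simulations of Ei, Ikota and Mimura \cite{EIM}, and to \cite{STVZ,LTr,SVZ} for rotating waves. To our knowledge, no stable segregated equilibrium of \eqref{LV} was known in any convex domain.

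We show that such equilibria exist for every $k\ge3$. They are held in place by the asymmetry of the competition.

\subsection{The main results}
The spectrum of an equilibrium means the set of eigenvalues of the linearization of \eqref{LV} at it. If the spectrum lies in $\{\re\lambda<0\}$, the equilibrium is exponentially asymptotically stable \cite[Theorem 5.1.1]{He}.

\begin{theorem}\label{main}
For every $k\ge3$ there are a smooth bounded convex domain $D\subset\R^2$ and positive constants $\mu,\alpha_{ij},\beta_0,\varkappa$ with the following property. For every $\beta\ge\beta_0$, system \eqref{LV} has an equilibrium $\bv u_\beta$ whose components are all positive and whose spectrum lies in $\{\re\lambda\le-\varkappa\}$. Each component exceeds $1/2$ on a disc independent of $\beta$, and $u_{\beta,i}u_{\beta,j}\to0$ uniformly as $\beta\to\infty$ for $i\ne j$.

The corresponding statement holds in $D\times D'$ for every bounded convex domain $D'\subset\R^{n-2}$, $n\ge3$.
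\end{theorem}

By \cite{KW}, the restriction $k\ge3$ cannot be removed. The interfaces of $\bv u_\beta$ lie near a tree of the following kind.

\begin{definition}
A network in a smooth, bounded, simply connected domain $D\subset\R^2$ is a finite tree $\Gamma\subset\bar D$ with straight edges and two types of vertices. A junction lies in $D$ and joins three edges at angles $2\pi/3$. An endpoint lies on $\partial D$, and near it $\partial D$ is straight and perpendicular to the edge. We require that $\Gamma$ has a junction and meets $\partial D$ only at endpoints. The components $D_1,\dots,D_k$ of $D\setminus\Gamma$ are called faces.
\end{definition}

We write $e=ij$ for the edge between $D_i$ and $D_j$, $\ell_e$ for its length, and $\nu_e$ for its unit normal pointing into $D_j$. Given $h\in\R^k$, we translate each edge by $[h]_e\nu_e$, where $[h]_e=h_i-h_j$. All angles are preserved, and $\ell_e$ changes by
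\begin{equation}\label{dl}
\ell_e'(h)=\frac1{\sqrt3}\sum_v(h_i+h_j-2h_{l(v)}).
\end{equation}
The sum runs over the junctions $v$ of $e$, and $l(v)$ is the third face at $v$. For a real antisymmetric matrix $c=(c_{ij})$ we put $c_e=c_{ij}$ and define on $\C^k/\C(1,\dots,1)$ the bilinear forms
\[
G(h,g)=\sum_e\ell_e[h]_e[g]_e,\qquad B(h,g)=\sum_ec_e\,\ell'_e(h)[g]_e .
\]

\begin{definition}\label{def-stable}
The pair $(\Gamma,c)$ is stable if
\begin{equation}\label{balance}
\sum_ec_e\ell_e[g]_e=0\quad\text{for all }g,
\end{equation}
and every root of $\det(zG-B)=0$ has negative real part.
\end{definition}

Here $c_{ij}$ is proportional to the speed at which species $i$ invades species $j$. The displacements $h$ do not change the total length of $\Gamma$, so their evolution is decided by these speeds. Condition \eqref{balance} says that the net drive on each face is zero, and $G\dot h=Bh$ is the linearized motion. The next theorem transfers its stability to \eqref{LV}. Convexity is not assumed.

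\begin{theorem}\label{criterion}
Let $(\Gamma,c)$ be a stable pair in $D$, and let $a_{ij}=a_{ji}>0$. There are positive constants $P,\mu_0,C,\xi$ such that the following holds whenever
\begin{equation}\label{window}
\mu\ge\mu_0,\qquad e^{-\mu^{1/4}}\le\eta\le\mu^{-P},\qquad \alpha_{ij}=a_{ij}e^{-\eta c_{ij}}.
\end{equation}
There are $\beta_0,\varkappa>0$ such that, for every $\beta\ge\beta_0$, system \eqref{LV} has a positive equilibrium $\bv u_\beta$ with spectrum in $\{\re\lambda\le-\varkappa\}$. It satisfies
\begin{equation}\label{location}
|u_{\beta,j}(x)-\delta_{ij}|\le\eta^{1/10}+Ce^{-\xi\sqrt\mu\,\dist(x,\Gamma)}\qquad(x\in D_i),
\end{equation}
and $u_{\beta,i}u_{\beta,j}\to0$ uniformly as $\beta\to\infty$ for $i\ne j$.
\end{theorem}

\begin{corollary}\label{three}
Let $k=3$ and suppose that $c_{12},c_{23},c_{31}>0$ and
\begin{equation}\label{sign}
(c_{12}-c_{23})(c_{23}-c_{31})(c_{31}-c_{12})<0 .
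\end{equation}
Then the conclusion of Theorem \ref{criterion} holds in an equilateral triangle with slightly rounded corners. The distances from the junction to the sides are proportional to $1/c_{12}$, $1/c_{23}$ and $1/c_{31}$.
\end{corollary}

\begin{remark}
The criterion requires genuine asymmetry. Suppose that $c_{ij}+c_{jl}+c_{li}=0$ at every junction. Then $c_e=[g]_e$ for some $g$, and \eqref{balance} forces $c_e=0$ and $B=0$. A stable pair therefore has a junction with $\alpha_{ij}\alpha_{jl}\alpha_{li}\ne\alpha_{ji}\alpha_{lj}\alpha_{il}$, which is the spiralling case of \cite{TVZ}. The asymmetry in \eqref{window} is weak, but it stays fixed as $\beta\to\infty$. We do not treat strong asymmetry, or an arbitrary prescribed convex domain.
\end{remark}

The proof lets $\beta\to\infty$ first, with $\mu$ and $\eta$ fixed. We obtain existence from the fixed point index. We then show that the limit of an unstable eigenfunction would yield a root of $\det(zG-B)$ with $\re z\ge0$. The main obstacle is that the linearized system is neither cooperative nor self-adjoint, and its eigenfunctions could concentrate at a junction. Lemma \ref{junction} excludes this uniformly in $\beta$.

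Several tools come from earlier work. The weighted differences $\hat u_i$ are those of \cite{CTV}, and we follow \cite{LT} in recovering the linearized components from them by scalar comparison. Lemma \ref{two}(a) is a finite-$\beta$ form of the clean-up lemma of \cite{CKL}. The subharmonicity of sums of absolute differences in the symmetric case was used in \cite{WZ}. Interfaces sliding along flat walls appear in \cite{AFK}, and the stability of triple junctions under pure curvature flow is studied in \cite{IY}.

\subsection{Notation}
\begin{enumerate}
\item We put $f(t)=t(1-|t|)$ and $\theta_{ij}=\alpha_{ij}/\alpha_{ji}$. For $\bv w=(w_1,\dots,w_k)$,
\[
|\bv w|=\sum_i|w_i|,\qquad \hat w_i=w_i-\sum_{j\ne i}\theta_{ij}w_j,\qquad \tilde w_i=w_i-\sum_{j\ne i}w_j .
\]
\item We put $L=\sqrt\mu$ and $\Omega=LD$. In Section \ref{sec-pde} we work in $\Omega$, where the growth rate is $1$, and we rename $\beta/\mu$ as $\beta$.
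\item The positive constants $C,\xi,p$ may change from line to line and do not depend on $L,\eta,\beta$. Both $A\lesssim A'$ and $A=O^*(A')$ mean $|A|\le L^pA'$ for large $L$. We choose $P$ and $\mu_0$ last. By \eqref{window}, $O^*(\eta^\gamma)$ is then as small as we need for each of the finitely many $\gamma>0$ that occur, and $O^*(e^{-\xi L})\le\eta^2$.
\item The pairing $(\phi,\psi)=\int_\Omega\phi\psi$ is bilinear.
\end{enumerate}

Section \ref{sec-net} constructs stable pairs. Section \ref{sec-pde} proves Theorem \ref{criterion} and deduces the other results. The appendix contains the local estimates for large $\beta$.

\section{Stable networks}\label{sec-net}

\subsection{Displacements}
Let the faces $i,j,l$ meet at $v$, with unit bisectors $b_i,b_j,b_l$. Then $\nu_{ij}=(b_j-b_i)/\sqrt3$, and the vector
\[
X_v(h)=-\tfrac2{\sqrt3}(h_ib_i+h_jb_j+h_lb_l)
\]
satisfies $X_v(h)\cdot\nu_e=[h]_e$ for the three edges at $v$. It is therefore the displacement of $v$. The edge $ij$ leaves $v$ in the direction $-b_l$, which gives \eqref{dl}.

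Conversely, suppose that vectors $X_v$ and numbers $a_e$ satisfy $X_v\cdot\nu_e=a_e$ whenever $v\in e$. Then $X_v=X_v(h)$ and $a_e=[h]_e$ for some $h$. Indeed, the $a_e$ sum to zero around each junction, and as we move along the tree each new junction brings exactly one new face.

\subsection{Three species}
\begin{proposition}\label{net3}
The pair described in Corollary \ref{three} is stable.
\end{proposition}
\begin{proof}
Write $\ell_1,\ell_2,\ell_3$ for the lengths of the edges $12,23,31$. After multiplying $c$ by a positive number we have $c_e=1/\ell_e$, so \eqref{balance} holds. Let $x_m=h_m-h_{m+1}$, with indices modulo $3$. Then $\sum x_m=0$ and $\sqrt3\,\ell_m'(h)=x_{m+1}-x_{m+2}$. In the basis $x=(1,0,-1),(0,1,-1)$, and with $\hat z=\sqrt3z$,
\[
3\det(zG-B)=(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1)\hat z^2
+\frac{(\ell_1-\ell_2)(\ell_2-\ell_3)(\ell_3-\ell_1)}{\ell_1\ell_2\ell_3}\,\hat z
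+\frac{3(\ell_1+\ell_2+\ell_3)}{\ell_1\ell_2\ell_3}.
\]
The middle coefficient is positive exactly when \eqref{sign} holds.
\end{proof}

\subsection{Any number of species}
\begin{proposition}\label{netk}
For every $k\ge3$ there is a stable pair with $k$ faces in a smooth convex domain.
\end{proposition}
\begin{proof}
(a) Fix $0<b<1$ and consider the strip $\R\times(0,1+2b)$. For $0\le m\le k-1$, let $v_m=(\sqrt3m,b)$ if $m$ is even and $v_m=(\sqrt3m,1+b)$ if $m$ is odd. The network consists of the polygonal line from the midpoint of $v_0v_1$ through $v_1,\dots,v_{k-1}$, together with the vertical segments of length $b$ that join $v_1,\dots,v_{k-2}$ to the nearer side of the strip. Cut the strip along the two lines perpendicular to the polygonal line at its ends. This gives a convex polygon containing $\Gamma$, with every endpoint in the interior of a side. We round its corners.

Number the faces so that $m,m+1,m+2$ meet at $v_m$. The edge $(m,m+1)$ has length $a_m$, where $a_1=1$ and $a_m=2$ for $2\le m\le k-1$. The edge $(m+2,m)$ has length $b$. Put $w_m=m^2$ for $1\le m\le k-2$ and $w_0=w_{k-1}=0$, and set
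\[
c_{m,m+1}=(w_{m-1}+w_m)/a_m,\qquad c_{m+2,m}=w_m/b .
\]
For nonadjacent faces put $c_{ij}=0$. The numbers $c_e\ell_e$ form a sum of circulations around the junctions, so \eqref{balance} holds.

(b) Let $x_m=h_m-h_{m+1}$ and $x'_m=g_m-g_{m+1}$. By \eqref{dl}, $G=G_0+O(b)$ and $\sqrt3\,bB=B_0+bB_1$, where
\begin{gather*}
G_0=\sum_ma_mx_mx'_m,\qquad B_0=-\sum_mw_m(x_m-x_{m+1})(x'_m+x'_{m+1}),\\
B_1=\sum_mc_{m,m+1}\big[(x_m+2x_{m+1})1_{m\le k-2}-(2x_{m-1}+x_m)1_{m\ge2}\big]x'_m .
\end{gather*}
The map $x\mapsto y$ with $y_m=w_m(x_m-x_{m+1})$ is onto $\C^{k-2}$. Its kernel is spanned by $x^0=(1,\dots,1)$, which $B_0$ annihilates. On the quotient, the eigenvalue problem for $zG_0-B_0$ is
\[
\frac{zy_m}{w_m}=\frac{y_m+y_{m+1}}{a_{m+1}}-\frac{y_{m-1}+y_m}{a_m},\qquad y_0=y_{k-1}=0 .
\]
Multiplying by $\bar y_m$ and summing gives $\re z\sum|y_m|^2/w_m=-|y_1|^2/2$. If $y_1=0$, the recursion gives $y=0$. Hence $k-2$ roots have negative real part, and the remaining root $z=0$ is simple.

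The left null vector is $x'_m=(-1)^{m-1}$. For small $b$, the zero root therefore moves to
\[
b\,\frac{B_1(x^0,x')}{G_0(x^0,x')}+O(b^2)
=b\,\frac{3-\frac32(-1)^k(k-2)^2}{(-1)^k}+O(b^2).
\]
This is negative for every $k\ge3$, so the pair is stable when $b$ is small.
\end{proof}

\section{The problem near a stable network}\label{sec-pde}

Throughout this section we fix a stable pair and assume \eqref{window}.

\subsection{Model profile near a junction}
Let $q$ be the odd increasing solution of $-q''=f(q)$ with $q(\infty)=1$. On $[0,\infty)$ it is concave and satisfies $q'=(1-q)\sqrt{(1+2q)/3}$. Put $\sigma=\int_\R q'^2$. Let $\mathcal S=\{|\arg x|<\pi/3\}$, and let $d_1,d_2$ be the distances to the lines containing its upper and lower sides.

\begin{lemma}\label{sector}
The problem $-\Delta V=f(V)$ in $\mathcal S$, $V=0$ on $\partial\mathcal S$, has a solution with the following properties.
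\begin{enumerate}[(a)]
\item $q(d_1)q(d_2)\le V\le q(\min\{d_1,d_2\})$.
\item $V$ is even in $x_2$, $\partial_2V\le0$ for $x_2>0$, and $V$ is nondecreasing in every direction of $\bar{\mathcal S}$.
\item $V=A|x|^{3/2}\cos(\frac32\arg x)+o(|x|^{3/2})$ at the origin, with $A>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper bound in (a) is a supersolution. The lower bound $V_0$ is a subsolution, because $\nabla d_1\cdot\nabla d_2=1/2$ and $q'\ge q(1-q)$. It has the properties in (b), since $q'/q$ decreases. Solve $(1-\Delta)V_{m+1}=2V_m-V_m^2$ with zero boundary values. This iteration preserves (b), as one sees by applying the maximum principle to translates and to $\partial_2V_{m+1}$ in the upper half of $\mathcal S$. It converges to a solution satisfying (a) and (b). In the complex variable $x^{3/2}$, the function $V$ is superharmonic in a half-plane, and its Laplacian is locally in $L^{5/2}$. Thus $V$ is $C^1$ in this variable up to the boundary, and Hopf's lemma gives (c).
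\end{proof}

By odd reflection and Schauder estimates, $V-q(d_1)=O(e^{-\xi|x|})$ for $x_2\ge0$ and $|x|\ge1$, together with three derivatives. Near the origin, $|\nabla V|$ is comparable to $|x|^{1/2}$ and $|D^2V|\le C|x|^{-1/2}$.

\subsection{The approximate solution}
For bounded $h$, let $\Gamma_h$ be the network $L\Gamma$ displaced by $h$, with faces $\Omega_i$. Let $R$ be a small fixed multiple of $L$. Choose a smooth positive function $q_R$ on $(0,\infty)$ that equals $q$ on $(0,R/4]$, equals $1$ on $[R/2,\infty)$, and is exponentially close to $1$ in between.

We define $U=U_h$ as a copy of $V$ in each of the three sectors of the disc $B_R(v)$ about a junction, and as $q_R(\dist(x,\Gamma_h))$ outside the discs $B_{2R}(v)$. In between we interpolate with a radial cutoff. The vector $\bv U_h$ has components $U1_{\Omega_i}$.

If we change the sign of $U$ on one side of an edge, it becomes $C^3$ across that edge. Moreover $\partial_nU=0$ on $\partial\Omega$, and $\Delta U+f(U)=O(e^{-\xi L})$ in each face, together with its gradient. Hence, in distributions,
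\begin{equation}\label{Uineq}
-\Delta U_{h,i}\le f(U_{h,i})+Ce^{-\xi L},\qquad -\Delta\tilde U_{h,i}\ge f(\tilde U_{h,i})-Ce^{-\xi L}.
\end{equation}

Near an edge $e=ij$ we use the arclength $t$, the unit tangent $\tau_e$, and the signed distance $y$, positive in $\Omega_i$. Choose a smooth vector field $X^g$, linear in $g$ and with $C^2$ norm at most $C|g|$, as follows.
\begin{itemize}
\item On $B_{3R}(v)$ it equals $X_v(g)$.
\item Within distance $R$ of $e$, outside these discs, it equals $[g]_e\nu_e+T_e(t)\tau_e$, with $T_e=0$ near $\partial\Omega$. Thus $\int T_e'\,dt=\ell'_e(g)$.
\item Near $\partial\Omega$ it vanishes, except along the flat parts. There it is parallel to $\partial\Omega$ and independent of the normal variable.
\end{itemize}
In each face we put
\[
K^g=-X^g\cdot\nabla U=\partial_hU_h[g],\qquad H=-\Delta+2U-1 .
\]
Then $HK^g=O(e^{-\xi L}|g|)$ and $\partial_nK^g=0$ on $\partial\Omega$. The trace of $K^g$ on $e=ij$ from $\Omega_i$ is $[g]_e|\nabla U|$.

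Since $q'(0)^2=1/3$, there is a constant $b_*$, depending only on $V$, such that
\[
3\int_e|\nabla U_h|^2=L\ell_e+\ell'_e(h)+b_*n_e+O(e^{-\xi L}),
\]
where $n_e$ is the number of junctions of $e$. The form $B$ is nondegenerate, so we can solve $B(h_*,g)=-b_*\sum c_en_e[g]_e$ for $h_*$, independently of $L$. From now on we measure $h$ from $h_*$ and take it small. By \eqref{balance},
\begin{equation}\label{force}
\sum_ec_e[g]_e\int_e|\nabla U_h|^2=\tfrac13B(h,g)+O(e^{-\xi L}|g|).
\end{equation}

Let $0\le\chi\le1$ be smooth, zero within distance $1/4$ of the junctions of $\Gamma_0$, and equal to one at distance at least $1/2$ from them. For $\vartheta\in\{1,\chi\}$ we have
\[
(\vartheta K^g,K^{g'})=\sigma LG(g,g')+O(|g||g'|),
\]
where $|g|$ denotes a norm on the quotient space. Definition \ref{def-stable} therefore gives, for $\re z\ge0$ and large $L$,
\begin{equation}\label{pencil}
\sup_{|g'|\le1}\big|z(\vartheta K^g,K^{g'})-\tfrac23\eta B(g,g')\big|\ge\xi(\eta+|z|)|g| .
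\end{equation}
Finally, $r(x)$ denotes the minimum of $1$ and the distance from $x$ to the junctions of $\Gamma_h$.

\subsection{Linear analysis}
Let $\mathcal H$ be the space of functions in $H^1(\Omega\setminus\Gamma_h)$ whose two traces on each edge are opposite. It contains $K^g$. Put $Q(\phi)=\int|\nabla\phi|^2+(2U-1)|\phi|^2$.

\begin{proposition}\label{gap}
If $\phi\in\mathcal H$ and $(\vartheta\phi,K^g)=0$ for all $g$, then $\|\phi\|_{H^1}^2\lesssim Q(\phi)$.
\end{proposition}
\begin{proof}
We may assume that $\phi$ is real and bounded. We use Picone's identity: for $w>0$,
\begin{equation}\label{picone}
Q(\phi)=\int w^2|\nabla(\phi/w)|^2+Q(w,\phi^2/w).
\end{equation}

(a) We first show that, for some fixed $\delta>0$ and all $\psi\in\mathcal H$,
\begin{equation}\label{garding}
\|\psi\|_{H^1}^2\le CQ(\psi)+C\|\psi\|^2_{L^2(\Gamma_h\cap\{r\ge\delta\})}.
\end{equation}
Take $w=U+\kappa$ in each face, with $\kappa$ small. Since $HU=U^2+O(e^{-\xi L})$, we have $Hw/w\ge-2$ everywhere and $Hw/w\ge\sqrt\kappa/2$ where $U\ge2\sqrt\kappa$. The set $\{U<2\sqrt\kappa\}$ lies within distance $C\kappa^{1/3}$ of $\Gamma_h$. Integration along normals bounds $\int\psi^2$ over this set by $C\|\psi\|^2_{L^2(\Gamma_h)}+C\kappa^{2/3}\|\nabla\psi\|_2^2$. Hence
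\[
Q(\psi)+C_\kappa\|\psi\|^2_{L^2(\Gamma_h)}\ge\tfrac12\sqrt\kappa\,\|\psi\|_2^2-C\kappa^{2/3}\|\nabla\psi\|_2^2 .
\]
We add $2C\kappa^{2/3}$ times the inequality $Q(\psi)\ge\|\nabla\psi\|_2^2-\|\psi\|_2^2$ and fix $\kappa$ small. Finally, the $L^4$ trace inequality gives $\|\psi\|^2_{L^2(\Gamma_h\cap\{r<\delta\})}\le C\delta^{1/2}\|\psi\|_{H^1}^2$. This proves \eqref{garding}.

(b) About each junction take the equilateral triangle whose sides cross the three edges perpendicularly at distance $R/4$. Along the rest of each edge take the rectangle $|y|<R/8$. Outside these sets, $2U-1\ge1/2$. On a rectangle, we change the sign of $\phi$ on one side and put $\omega=q'(y)$.

On a triangle, choose coordinates in which the edges have arguments $\pm\pi/3$ and $\pi$. Change the signs of $\phi$ and $U$ outside $\mathcal S$, and call the signed profile $Y$. The even part of $\phi$ in $x_2$ vanishes on the negative axis, and the odd part vanishes on the positive axis. Thus $Q$ splits into two forms on the upper half of the triangle. For the even part put $\omega=\partial_1Y$, and for the odd part put $\omega=-\partial_2Y$. In both cases $H\omega=0$, and $\omega>0$ in the open half-plane by Lemma \ref{sector}(b). On the half-axis where the part of $\phi$ vanishes, so does $\omega$. On the other half-axis, $\omega$ has zero normal derivative.

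Call an edge of a rectangle or half-triangle active if $\omega$ does not vanish on it. On active edges, $\omega\ge\xi|\nabla U|$. Apply \eqref{picone} on each of these cells with
\[
w=\omega+\epsilon U+\epsilon^2,\qquad \epsilon=e^{-\xi'L},
\]
where $\xi'$ is small compared with the exponents obtained so far. The last term of \eqref{picone} has three contributions.
\begin{itemize}
\item The fluxes through the outer boundary of the cell, and the residuals, are $O(e^{-\xi L})$. They remain exponentially small after division by $w\ge\epsilon^2$.
\item The kink of $\epsilon U$ on active edges contributes at least $-C\epsilon\int_{\Gamma_h}\phi^2$.
\item The potential $(\epsilon U^2+\epsilon^2(2U-1))/w$ is at least $-1$. It is negative only where $U^2<\epsilon$, a set of exponentially small measure.
\end{itemize}
By the trace and Sobolev inequalities, the sum of these contributions is at least $-e^{-\xi L}\|\phi\|_{H^1}^2$. Summing over the cells, we find that each integral $\int w^2|\nabla(\phi/w)|^2$ is at most
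\[
\mathcal E:=Q(\phi)+Ce^{-\xi L}\|\phi\|^2_{H^1}.
\]

(c) In each cell, $\omega\ge\xi$ on a connected set containing strips of fixed width along the active edges outside $\{r<\delta\}$. By the Poincar\'e inequality, $\phi/w$ is within $O^*(\mathcal E^{1/2})$ of a constant in $H^1$ of this set. We obtain numbers $a_e$ and vectors $X_v$ such that, in $L^2(\Gamma_h\cap\{r\ge\delta\})$ and up to $O^*(\mathcal E^{1/2})$, $\phi$ equals $a_eq'$ in the rectangles and $-X_v\cdot\nabla U$ in the triangles.

Average $\phi$ over a short segment, symmetric about $e$, in the common side of a rectangle and a triangle. On the negative axis the even part does not contribute to this signed average. We get $a_e-X_v\cdot\nu_e=O^*(\mathcal E^{1/2})$. By the linear algebra in Section \ref{sec-net}, there is $g$ such that $a_e-[g]_e$ and $X_v-X_v(g)$ obey the same bound. Applying \eqref{garding} to $\phi-K^g$ gives $\|\phi-K^g\|^2_{H^1}\lesssim\mathcal E$. The orthogonality then yields $|g|^2\lesssim\mathcal E$. Thus $\|\phi\|^2_{H^1}\lesssim\mathcal E$, and we absorb the exponential term.
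\end{proof}

We shall control our functions only outside small discs about the junctions, so we use Proposition \ref{gap} by duality. For $\eta^{1/2}\le\rho\le1/16$, let $\zeta$ be a cutoff, radial about each junction, equal to $0$ for $r\le\rho$ and to $1$ for $r\ge2\rho$. A test function is a $\psi\in\mathcal H$ that is $C^1$ in each closed face away from the junctions and satisfies $|\psi|\le r^{1/2}$ and $|\nabla\psi|\le r^{-1/2}$. A subscript $i$ denotes the restriction to $\Omega_i$.

\begin{lemma}\label{dual}
Let $\re z\ge0$ and $|z|\le C$. Let $\phi$ be of class $W^{2,4}$ in each set $\Omega_i\cap\{r>\rho\}$. Assume that $\partial_n\phi=0$ on $\partial\Omega$, that $|\phi|\le Nr^{-1/4}$, and that $(\vartheta\zeta\phi,K^g)=0$ for all $g$. Put
\[
\mathcal B(\psi)=\big(\zeta\psi,(H+z\vartheta)\phi\big)+\sum_{e=ij}\int_e\zeta\big[\psi_i\,\partial_{\nu_e}(\phi_i+\phi_j)-(\phi_i+\phi_j)\,\partial_{\nu_e}\psi_i\big].
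\]
Then, with the supremum taken over test functions,
\[
\|\zeta\phi\|_{L^1}\lesssim\sup_\psi|\mathcal B(\psi)|+N\rho^{1/4},\qquad |\mathcal B(K^g)|\lesssim N\rho^{1/4}|g| .
\]
\end{lemma}
\begin{proof}
Suppose that a test function $\psi$ satisfies the Neumann condition, and is $W^{2,4}$ across each edge after the change of sign. Green's formula for $\phi$ and $\zeta\psi$ gives
\begin{equation}\label{green}
\big(\zeta\phi,(H+z\vartheta)\psi\big)=\mathcal B(\psi)+O(N\rho^{1/4}).
\end{equation}
The error is $\int\phi(2\nabla\zeta\cdot\nabla\psi+\psi\Delta\zeta)$. Taking for $\psi$ a multiple of $K^g$ proves the second estimate.

For the first, choose $F$ with $|F|\le1$ and $\phi F=|\phi|$ on $\{r>\rho\}$. By Proposition \ref{gap} and the Lax--Milgram theorem, there are $\psi\in\mathcal H$ and $g$ with
\[
(H+z\vartheta)\psi=F-\vartheta K^g,\qquad \|\psi\|_{H^1}+|g|\lesssim1 .
\]
Near a junction, placed at the origin, the signed function $\psi$ is an odd $H^1$ function of the complex variable $x^{1/2}$. In this variable it solves a Schr\"odinger equation with bounded potential and bounded right-hand side. Hence it is $C^1$ and vanishes at $0$. It follows that $L^{-p}\psi$ is a test function, and \eqref{green} gives the claim.
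\end{proof}

\subsection{Exact positive solution}
We deform the stationary problem to
\begin{equation}\label{Ps}
-\Delta u_i=f(u_i)+s\chi(U_{0,i}-u_i)-\beta u_i\sum_{j\ne i}\alpha_{ij}u_j,\qquad \partial_nu_i=0,\qquad 0\le u_i\le1,
\end{equation}
with $0\le s\le s_1$. To choose $s_1$, take a smooth function $1\le\Theta\le2$ that equals $2-|x-v|^2$ on $B_{1/2}(v)$ for each junction $v$ of $\Gamma_0$, and equals $1$ outside the discs $B_1(v)$. Fix $s_1$ so that $(-\Delta+s_1\chi-1)\Theta\ge1$.

A limit state is a uniform limit of solutions of \eqref{Ps} with $\beta_n\to\infty$ and $s_n\to s$. By Lemma \ref{compact}, every such sequence of solutions has a uniformly convergent subsequence. Lemma \ref{compare} and \eqref{Uineq} show that a limit state satisfies
\begin{equation}\label{sub}
(-\Delta+s\chi-1)\big(|\bv u-\bv U_h|+C\eta|\bv u|\big)\le C(\eta+s|h|)
\end{equation}
in the Neumann sense.

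\begin{proposition}\label{apriori}
Let $\bv u$ be a limit state with $\|\bv u-\bv U_0\|_\infty\le\eta^{1/10}$. Then there is $h$ such that
\[
|h|\lesssim\eta^{1/8},\qquad \|\bv u-\bv U_h\|_\infty\lesssim\eta+s|h| .
\]
\end{proposition}
\begin{proof}
(a) For small $h$, define $\phi=\hat u_i-U_h$ on each face $\Omega_i$ of $\Gamma_h$. On $\Omega_i\cap\operatorname{supp}\chi$ we have $\tilde U_{0,i}-U_h=-K^h+O(|h|^2)$. Hence
\[
(\chi\phi,K^g)=-(\chi K^h,K^g)+O^*(\eta^{1/10}+|h|^2)|g|.
\]
By Brouwer's theorem, there is $h$ with $|h|\lesssim\eta^{1/10}$ for which this vanishes for all $g$. Put
\[
d=\|\bv u-\bv U_h\|_\infty+\eta+s|h|\lesssim\eta^{1/10},\qquad \rho=d^{1/2}.
\]

(b) Let $r(x)\ge\rho/8$. On $B_{\xi r(x)}(x)$ we rescale the variable and divide the densities by $r(x)^{3/2}$. The distance to the rescaled profile is at most $Cd^{1/4}$. The source $\chi U_{0,l}$ vanishes on this ball for all but two neighboring species. Thus Lemma \ref{two} applies to the approximating solutions. In the limit, only the species $i$ and $j$ are present near $e=ij$, and there
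\begin{equation}\label{hat}
\hat u_j=-\theta_{ji}\hat u_i,\qquad
-\Delta\hat u_i=f(\hat u_i)+(\theta_{ji}-1)(\hat u_i^-)^2+s\chi(\hat U_{0,i}-\hat u_i),\qquad \theta_{ji}=e^{2\eta c_e}.
\end{equation}
The differential equation also holds in the rest of $\Omega_i\cap\{r\ge\rho/8\}$, where $\hat u_i^-=0$. Local elliptic estimates give $|\phi|+r|\nabla\phi|\le Cd$ for $r\ge\rho/4$. For $r\ge\rho$ we obtain
\begin{align*}
(H+s\chi)\phi&=-s\chi K^h+O(d^2+s|h|^2)&&\text{in the faces},\\
\phi_i+\phi_j=O(d^2),\qquad \partial_{\nu_e}(\phi_i+\phi_j)&=2\eta c_e|\nabla U|+O(d^2/r)&&\text{on }e=ij.
\end{align*}
With $z=s$ and $\vartheta=\chi$, every test function therefore satisfies
\begin{equation}\label{B1}
\mathcal B(\psi)=-s(\chi K^h,\psi)+2\eta\sum_{e=ij}c_e\int_e\zeta|\nabla U|\psi_i+O^*(d^2+s|h|^2).
\end{equation}

(c) Lemma \ref{dual}, with $N=Cd$, gives $\|\zeta\phi\|_{L^1}\lesssim\eta+s|h|+d^{9/8}$. The same bound holds for $\|\bv u-\bv U_h\|_{L^1}$, because $|\bv u-\bv U_h|\le2|\phi|$ for $r\ge\rho$ and the remaining discs contribute $O(\rho^2d)$. By \eqref{sub} and the local maximum principle, it also holds for $d$. Absorbing $d^{9/8}$, we get $d\lesssim\eta+s|h|$.

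Next take $\psi=K^g$ in \eqref{B1}. By \eqref{force} and the second estimate of Lemma \ref{dual},
\[
s(\chi K^h,K^g)-\tfrac23\eta B(h,g)=O^*(d^{9/8}+s|h|^2)|g| .
\]
Now \eqref{pencil} gives $(\eta+s)|h|\lesssim\eta^{9/8}+(s|h|)^{9/8}+s|h|^2$. The last two terms are absorbed, so $|h|\lesssim\eta^{1/8}$.
\end{proof}

Let $\mathcal K=\{\bv u\in C(\bar\Omega)^k:0\le u_i\le1\}$ and $\mathcal N=\{\bv u\in\mathcal K:\|\bv u-\bv U_0\|_\infty<\eta^{1/10}\}$.

\begin{proposition}\label{exist}
For all large $\beta$, problem \eqref{Ps} with $s=0$ has a solution in $\mathcal N$, and all its components are positive.
\end{proposition}
\begin{proof}
Add $Mu_i$ to both sides of \eqref{Ps}, with $M=M(\beta)$ large, and invert the Neumann operator $M-\Delta$. This gives a compact homotopy of maps $T_s:\mathcal K\to\mathcal K$. By Proposition \ref{apriori}, for large $\beta$ no $T_s$ has a fixed point on the relative boundary of $\mathcal N$.

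At $s=s_1$, we use \eqref{sub} with $h=0$ and compare with $\Theta$. Every limit state is then within $C\eta$ of $\bv U_0$. Hence all fixed points of $T_{s_1}$ lie in $\mathcal N$ for large $\beta$. The fixed point index of $T_{s_1}$ on the convex set $\mathcal K$ equals $1$ \cite{Am}. By excision and homotopy invariance, so does the index of $T_0$ on $\mathcal N$. No component of the resulting solution vanishes identically, and the strong maximum principle gives positivity.
\end{proof}

\subsection{Stability}
\begin{proposition}\label{stable}
There is $\varkappa>0$ such that, for all large $\beta$, every solution of \eqref{Ps} in $\mathcal N$ with $s=0$ has spectrum in $\{\re\lambda\le-\varkappa\}$.
\end{proposition}
\begin{proof}
Otherwise there are $\beta_n\to\infty$, solutions $\bv u^n\to\bv u$, and eigenpairs $(\lambda_n,\bv\Phi^n)$ with $\re\lambda_n\ge-1/n$. The eigenfunctions solve \eqref{lin} with $\lambda=\lambda_n+1$ and $E_l=(2-2u^n_l)\Phi^n_l$. Proposition \ref{apriori} gives $h$ with $\|\bv u-\bv U_h\|_\infty\lesssim\eta$. Put $\rho=\eta^{1/2}$. As in that proof, Lemma \ref{two} applies wherever $r\ge\rho/8$, and \eqref{hat} holds with $s=0$.

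(a) We first control the junctions. By Lemma \ref{sector}(c), there is a fixed small $r_1$ such that Lemma \ref{junction} applies, after rescaling, on each disc $B_{2r_1}(v)$. Let $p_n$ be the point that it provides and $\varrho_n$ the weight, in the original variables. Then $|p_n-v|\le\rho/4$ for large $n$. Otherwise, on a disc of fixed radius about $p_n$, all but two species would tend to zero by Lemma \ref{two}(a), contradicting Lemma \ref{junction}(a). In particular, $\varrho_n\ge\xi r$ for $r\ge\rho/2$.

The derivatives of $\bv u^n$ solve \eqref{lin} with $\lambda=0$. They are $O(\beta_n^{1/2})$ by interpolation, and $\nabla\hat u_i^n$ is bounded on the balls where Lemma \ref{two} applies. By part (b) of that lemma, $\nabla\bv u^n$ is bounded on $\{r_1\le r\le2r_1\}$. Lemma \ref{junction}(b) then gives
\begin{equation}\label{grad}
|\nabla\bv u^n|\le C\varrho_n^{-1/4}\quad\text{in }B_{2r_1}(v).
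\end{equation}

(b) We pass to the limit in the eigenvalue problem. Normalize by $\sup_{r\ge r_1}|\bv\Phi^n|=1$. Then $|\bv\Phi^n|\le C\varrho_n^{-1/4}$ near the junctions. We apply Lemma \ref{two}(b),(c) on $\{r\ge r_1\}$, together with the interior estimate for $-\Delta+\lambda_n+1$. This gives $1\le C/|\lambda_n+1|+o(1)$, so $|\lambda_n|\le C$.

Along a subsequence, $\lambda_n\to\lambda$ with $\re\lambda\ge0$. By the same lemma, $\hat\Phi^n_i$ converges uniformly near $\bar\Omega_i\cap\{r\ge\rho/2\}$ to a function $\hat\Phi_i$, and these limits do not all vanish on $\{r\ge r_1/2\}$. At a point where $u_i>0$, we can apply the lemma on a small ball with any given $j\ne i$ among the suppressed species, since $k\ge3$. Thus $u^n_i\Phi^n_j\to0$ pointwise for $i\ne j$. The limit equations are therefore
\begin{equation}\label{limeig}
(-\Delta+2|\bv u|-1+\lambda)\hat\Phi_i=0,\qquad \hat\Phi_j=-\theta_{ji}\hat\Phi_i\ \text{ near }e=ij,
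\end{equation}
with the Neumann condition on $\partial\Omega$. Differentiating \eqref{hat} shows that $\nabla\hat u_i$ satisfies \eqref{limeig} with $\lambda=0$.

(c) We subtract a displacement. For $g\in\C^k$, put
\[
\bv\phi^n=\bv\Phi^n+X^g\cdot\nabla\bv u^n,\qquad \phi=\hat\Phi_i+X^g\cdot\nabla\hat u_i\quad\text{on }\Omega_i .
\]
Since $-X^g\cdot\nabla\hat u_i=K^g+O^*(\eta|g|/r)$, we can choose $g$ so that $(\zeta\phi,K^{g'})=0$ for all $g'$. The function $\phi$ satisfies the Neumann condition, the relation $\phi_j=-\theta_{ji}\phi_i$ near $e=ij$, and
\begin{equation}\label{phieq}
(-\Delta+2|\bv u|-1+\lambda)\phi=\lambda X^g\cdot\nabla\hat u_i-\mathcal R,\qquad
\mathcal R=\Delta X^g\cdot\nabla\hat u_i+2\nabla X^g:D^2\hat u_i .
\end{equation}
On the support of $\nabla X^g$, Schauder estimates give $\hat u_i-\tilde U_{h,i}=O^*(\eta)$ in $C^2$. There, either $U=1$, or else $U$ depends only on $y$ and
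\[
\mathcal R=T_e''\,\partial_t\hat u_i+2T_e'\,\partial_t^2\hat u_i .
\]
Hence $\mathcal R=O^*(\eta|g|)$.

Put $\varpi=(|\lambda|+\eta)|g|$ and $N=\varpi+\sup_{r\ge r_1/2}|\phi|$. Near a junction $X^g$ is constant, so $\bv\phi^n$ solves \eqref{lin} with parameter $\lambda_n+1$ and
\[
E_l=(2-2u_l^n)\phi^n_l+\lambda_nX^g\cdot\nabla u^n_l .
\]
By Lemma \ref{two}(b), $|\bv\phi^n|\le CN+o(1)$ on $\{r_1\le r\le2r_1\}$. Lemma \ref{junction}(b) and \eqref{grad}, followed by elliptic estimates for \eqref{phieq}, yield
\[
|\phi|+r|\nabla\phi|\lesssim Nr^{-1/4}\qquad(r\ge\rho).
\]
The edge integrands in $\mathcal B$ are therefore $O^*(\eta Nr^{-3/4})$. With $z=\lambda$ and $\vartheta=1$, we obtain
\begin{equation}\label{B2}
\mathcal B(\psi)=-\lambda(K^g,\psi)-(\mathcal R,\psi)+O^*(\eta N).
\end{equation}
Lemma \ref{dual} gives $\|\zeta\phi\|_{L^1}\lesssim\varpi+\eta^{1/8}N$. Local estimates for \eqref{phieq} give $N\lesssim\|\zeta\phi\|_{L^1}+\varpi$. Consequently $N\lesssim\varpi$.

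(d) It remains to compute $(\mathcal R,K^{g'})$. In the strip along $e=ij$, write $\hat u_i=q(y)+w$, where $w=O^*(\eta)$. By \eqref{hat},
\[
\partial_t^2\hat u_i=-\partial_y^2w-f'(q)w-(e^{2\eta c_e}-1)(q^-)^2+O^*(\eta^2).
\]
We multiply by $q_R'(|y|)$ and integrate in $y$. The terms with $w$ are exponentially small after integration by parts, and $\int(q^-)^2q'=1/3$. Hence
\[
\int\partial_t^2\hat u_i\,q_R'(|y|)\,dy=-\tfrac23\eta c_e+O^*(\eta^2).
\]
In this strip, the signed form of $K^{g'}$ is $[g']_eq_R'(|y|)$, and $\mathcal R_j=-\theta_{ji}\mathcal R_i$. We integrate the term with $T_e''$ by parts in $t$ and use $\int T_e'=\ell_e'(g)$. Summing over the edges gives
\[
(\mathcal R,K^{g'})=-\tfrac23\eta B(g,g')+O^*(\eta^2|g||g'|).
\]
Insert this in \eqref{B2} and use the second estimate of Lemma \ref{dual}:
\[
\lambda(K^g,K^{g'})-\tfrac23\eta B(g,g')=O^*(\eta^{1/8})(|\lambda|+\eta)|g||g'| .
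\]
By \eqref{pencil}, $g=0$ in the quotient space. Then $N=0$, so every $\hat\Phi_i$ vanishes on $\Omega_i\cap\{r\ge r_1/2\}$. This contradicts (b).
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{criterion}]
Propositions \ref{exist} and \ref{stable} give a positive equilibrium in $\mathcal N$ with a spectral gap independent of $\beta$. Returning to $D$ multiplies the eigenvalues by $\mu$. Estimate \eqref{location} follows from the definition of $\mathcal N$ and Lemma \ref{sector}(a), since $h_*$ is bounded. Segregation follows from Lemma \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{three}]
Apply Theorem \ref{criterion}, with $\mu$ large, to the pairs of Propositions \ref{netk} and \ref{net3}. On $D\times D'$, extend $\bv u_\beta$ independently of the new variables. The diffusion rates are equal, so the eigenvalues are $\lambda-\lambda'$, where $\lambda$ is an eigenvalue on $D$ and $\lambda'\ge0$ is a Neumann eigenvalue of $-\Delta$ on $D'$.
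\end{proof}

\appendix
\section{Local estimates under strong competition}

We consider, in a planar disc, solutions of
\begin{equation}\label{loc}
-\Delta u_i=F_i-\beta u_i\sum_{j\ne i}\alpha_{ij}u_j,\qquad 0\le u_i\le\Lambda,\quad |F_i|\le\Lambda,\quad \Lambda^{-1}\le\alpha_{ij}\le\Lambda,
\end{equation}
and complex solutions of
\begin{equation}\label{lin}
-\Delta\phi_l+\lambda\phi_l+\beta\sum_{m\ne l}\alpha_{lm}(u_m\phi_l+u_l\phi_m)=E_l,\qquad \re\lambda\ge0 .
\end{equation}
Constants depend only on $k$ and $\Lambda$. The competition terms involving species $i$ cancel in the equation for $\hat u_i$:
\begin{equation}\label{cancel}
-\Delta\hat u_i=\hat F_i+\beta\sum_{j\ne i}\ \sum_{l\ne i,j}\theta_{ij}\alpha_{jl}u_ju_l\ge\hat F_i .
\end{equation}
Near a Neumann boundary, we flatten conformally and reflect evenly. This multiplies all terms other than the Laplacian by a positive Lipschitz factor, with bounds independent of $L$. The proofs of Lemmas \ref{compact}--\ref{two} are unaffected.

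\subsection{Compactness and comparison}
\begin{lemma}\label{compact}
Every sequence of solutions of \eqref{loc} with $\beta_n\to\infty$ has a locally uniformly convergent subsequence. The limit satisfies $u_iu_j=0$ for $i\ne j$.
\end{lemma}
\begin{proof}
We may assume that the coefficients converge. Up to fixed quadratic polynomials, $u_i^n$ is subharmonic and $\hat u^n_i$ is superharmonic. A subsequence therefore converges in $L^1_{\rm loc}$. Testing \eqref{loc} shows that $u_iu_j=0$ almost everywhere.

Define the limits at every point by their averages. Then $u_i$ is upper semicontinuous, $\hat u_i$ is lower semicontinuous, and every point is a Lebesgue point. Hence $u_iu_j=0$ and $u_i=\hat u_i^+$ everywhere, so $u_i$ is continuous. The mean value inequalities now give $u^n_i\le u_i+o(1)$ and $u^n_i\ge(\hat u^n_i)^+\ge u_i-o(1)$ locally uniformly.
\end{proof}

\begin{lemma}\label{compare}
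Let $\iota\in\{0,1\}$. Let $\bv u$ be a limit as in Lemma \ref{compact}, for which $|\theta_{ij}-1|\le\eta$ and $F^n_i$ converges uniformly to $F_i=\iota[f(u_i)+s\chi(U_{0,i}-u_i)]$. Let $\bv U$ be continuous, nonnegative and segregated, with
\[
-\Delta U_i\le\iota f(U_i)+\epsilon,\qquad -\Delta\tilde U_i\ge\iota f(\tilde U_i)-\epsilon .
\]
Then $d=|\bv u-\bv U|$ satisfies
\[
-\Delta(d+C\eta|\bv u|)+\iota(s\chi-1)d\le C'\big(\eta+\epsilon+\iota s\|\bv U-\bv U_0\|_\infty\big).
\]
\end{lemma}
\begin{proof}
Up to a bounded term, $\Delta|\bv u^n|$ is the sum of all the competition terms. Computing as in \eqref{cancel}, we can thus choose $C$ so that, in the limit,
\[
-\Delta(\tilde u_i-C\eta|\bv u|)\ge\tilde F_i-C'\eta .
\]
We also have $-\Delta u_i\le F_i$ and $-\Delta|\bv u|\le C'$.

Fix a point $x_0$. We choose a function $y\le d$ near $x_0$ with $y(x_0)=d(x_0)$.
\begin{itemize}
\item If $U_j(x_0)>u_j(x_0)$ for some $j$, take $y=U_j-\tilde u_j$.
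\item If there is no such $j$ and $d(x_0)>0$, then $u_i(x_0)>U_i(x_0)$ for some $i$, and all other components of $\bv u$ and $\bv U$ vanish at $x_0$. Take $y=u_i-\tilde U_i$.
\item If $d(x_0)=0$, take $y=0$.
\end{itemize}
In each case, $-\Delta(y+C\eta|\bv u|)$ is bounded above by a continuous function. Since $f'\le1$, its value at $x_0$ is at most
\[
\iota(1-s\chi)d+C'(\eta+\epsilon+\iota s\|\bv U-\bv U_0\|_\infty).
\]
The characterization of subharmonic functions by small circular means gives the claim.
\end{proof}

\subsection{Estimates near a regular interface}
\begin{lemma}\label{two}
There is $\delta_0>0$ with the following property for large $\beta$. Let $\bv u$ solve \eqref{loc} in $B_1$. Fix $i\ne j$, put $S=\sum_{l\ne i,j}u_l$, and assume $F_l\le\Lambda u_l$ for $l\ne i,j$. Suppose that
\[
|u_i-W^+|+|u_j-W^-|+S+\max|\theta_{lm}-1|\le\delta_0
\]
for a function $W$ with $\|W\|_{C^2}\le\Lambda$ and $|W|+|\nabla W|\ge1/\Lambda$. Let $\bv\phi$ solve \eqref{lin}, and put $N=\sup_{B_1}(|\bv\phi|+|\bv E|)$.
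\begin{enumerate}[(a)]
\item $S\le C\beta^{-3}$ in $B_{7/8}$.
\item $\sum_{l\ne i,j}|\phi_l|\le C\beta^{-2/3}N$ in $B_{3/4}$, and $\sup_{B_{1/4}}|\bv\phi|\le C\sup_{B_{1/2}}|\hat\phi_i|+C\beta^{-2/3}N$.
\item There is a solution $w$ of $(-\Delta+\lambda)w=\hat E_i$ in $B_{1/2}$ with
\[
|\hat\phi_i-w|\le C\beta^{-2/3}N+C\sup_{B_{1/2}}\sum_{l\ne i,j}|E_l| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Call $t$ a good scale in $B_r$ if every disc of radius $t$ centered in $B_r$ contains a disc of radius $\xi t$ on which $\beta(u_i+u_j)\ge\xi t^{-2}$. Let $t$ be a small good scale, and let $y\ge0$ satisfy
\[
-\Delta y+\Lambda^{-1}\beta(u_i+u_j)y\le\Lambda y+N\quad\text{in }B_r .
\]
Comparison on $B_{2t}(x)$ gives $y(x)\le(1-\xi')\sup_{B_{2t}(x)}y+Ct^2N$. By iteration,
\begin{equation}\label{decay}
\sup_{B_{r-a}}y\le Ce^{-\xi'a/t}\sup_{B_r}y+Ct^2N .
\end{equation}

(a) Put $r_m=\frac78+2^{-m-4}$, $r'_m=(r_m+r_{m+1})/2$, $A_m=\sup_{B_{r_m}}S$ and $t_m=M\delta_04^{-m}$. Here $M$ is large and is fixed before $\delta_0$. We show by induction that, as long as $\beta t_m^3\ge1$, we have $A_m\le\delta_016^{-m}$ and $t_m$ is a good scale in $B_{r'_m}$.

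Let $W_m$ solve $-\Delta W_m=\hat F_i$ in $B_{r_m}$ with boundary values $\hat u_i$. The double sum in \eqref{cancel} is at most $C(\Delta S+\Lambda S)$, so $|\hat u_i-W_m|\le CA_m$. The difference $W_m-W_{m-1}$ is harmonic, and its $C^2$ norm on $B_{r_m'+t_m}$ is at most $C4^mA_{m-1}\le C\delta_04^{-m}$. Also, $W_0-W$ is $O(\delta_0)$ with bounded Laplacian, so it is $O(\delta_0^{1/2})$ in $C^1$ in the interior. Thus the $W_m$ are bounded in $C^{1,1/2}$ on these discs and satisfy $|W_m|+|\nabla W_m|\ge1/(2\Lambda)$.

Each disc of radius $t_m$ therefore contains a disc of comparable radius where $|W_m|\ge\xi t_m$. Since $A_m\le t_m/M$, we have $u_i+u_j\ge\xi t_m/4$ there, and $t_m$ is good. Applying \eqref{decay} to $S$, with $N=0$, gives
\[
A_{m+1}\le Ce^{-\xi2^m/(M\delta_0)}A_m\le A_m/16 .
\]
At the last step, $t_m$ is comparable to $\beta^{-1/3}$ and $A_{m+1}\le Ce^{-\xi\beta^{1/6}}$. This proves (a). We use \eqref{decay} at this last scale below.

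(b) Let $y=\sum_{l\ne i,j}|\phi_l|$. Kato's inequality and (a) give
\begin{equation}\label{kato}
-\Delta y+\beta\sum_{l\ne i,j}\sum_{m\ne l}\alpha_{lm}u_m|\phi_l|\le\sum_{l\ne i,j}|E_l|+C\beta^{-2}N .
\end{equation}
The first estimate follows from \eqref{decay}. Expressing $\phi_j$ through $\hat\phi_i$, we rewrite the $i$th equation as
\[
\big[-\Delta+\lambda+\beta(\alpha_{ij}u_j+\alpha_{ji}u_i)\big]\phi_i=\beta u_i\,O(|\hat\phi_i|+y)+O(N).
\]
Hence \eqref{decay} applies to $\big(|\phi_i|-C\sup_{B_{1/2}}(|\hat\phi_i|+y)\big)^+$. This bounds $\phi_i$, and then $\phi_j$.

(c) Linearizing \eqref{cancel} gives $(-\Delta+\lambda)\hat\phi_i=\hat E_i+T$. By (a) and \eqref{kato},
\[
|T|\le C\Big(\Delta y+\sum_{l\ne i,j}|E_l|+C\beta^{-2}N\Big).
\]
Choose $w=\hat\phi_i$ on $\partial B_{1/2}$. Then $-\Delta|\hat\phi_i-w|\le|T|$, and the maximum principle gives the estimate.
\end{proof}

\subsection{Estimates near a junction}
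Let $\bv Z=(Z_1,Z_2,Z_3,0,\dots,0)$, where $Z_1,Z_2,Z_3$ are the restrictions of $|\re x^{3/2}|$ to its three nodal sectors, extended by zero.

\begin{lemma}\label{junction}
There is $\delta_1>0$ with the following property for large $\beta$. Let $\bv u$ solve \eqref{loc} in $B_2$, with
\[
|F_i|\le\delta_1u_i,\qquad |\theta_{ij}-1|\le\delta_1,\qquad |\bv u-\bv Z|\le\delta_1 .
\]
Then there are $p\in B_{1/2}$ and $0<\eps\le C\beta^{-1/4}$ such that the following hold, with $\varrho=|x-p|+\eps$.
\begin{enumerate}[(a)]
\item $\sup_{B_t(p)}u_i\ge\xi t^2$ for $i=1,2,3$ and $\eps\le t\le1$.
\item If $\bv\phi$ solves \eqref{lin} in $B_2$ with $|E_l|\le\delta_1|\phi_l|+N\varrho^{-1/4}$, then
\[
\sup_{B_1}\varrho^{1/4}|\bv\phi|\le C\Big(\sup_{B_2\setminus B_1}|\bv\phi|+N\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that there is $\tau\in(0,1/8)$ such that, for every small $\delta$, some $\kappa>0$ has the following property. Assume
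\[
|F_i|\le\kappa u_i,\qquad |\theta_{ij}-1|\le\kappa,\qquad \beta\ge1/\kappa,\qquad |\bv u-\bv Z|\le\delta\ \text{ in }B_2 .
\]
Then there are a point $p'$ with $|p'|\le C\delta$, a number $a\in[\frac12,2]$ and a rotation $\mathsf R$ such that $\bv u(p'+\tau\mathsf Rx)/(a\tau^{3/2})$ is within $\delta$ of $\bv Z$ in $B_2$.

By Lemma \ref{compact}, it suffices to obtain the bound $\delta/2$ for limits $\bv u$ with $\bv F=0$ and $\theta_{ij}=1$. Consider a sequence of such limits with $\delta\to0$. By Lemma \ref{two}(a), away from the origin, $\tilde u_i$ is harmonic near the closed $i$th sector, and $\tilde u_i=-\tilde u_j$ near a common ray. Along a subsequence, the functions $(\tilde u_i-\tilde Z_i)/\delta$, with alternating signs, therefore converge to an odd harmonic function on the double cover of $B_2\setminus\{0\}$. It is bounded by $1$, so it equals
\[
\re(A_1x^{1/2}+A_3x^{3/2})+O(|x|^{5/2})
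\]
with universal bounds. Put $p'=-2\delta A_1/3$, and let $\bv Z'$ be the cone defined by $\re[(1+\delta A_3)(x-p')^{3/2}]$. Then $|\bv u-\bv Z'|\le C\delta\tau^{5/2}+o(\delta)$ on $\partial B_{2\tau}(p')$. By Lemma \ref{compare}, $|\bv u-\bv Z'|$ is subharmonic, so the same bound holds inside. After rescaling, the error is $C\delta\tau+o(\delta)$. The claim follows for small $\tau$.

\emph{Step 2.} Fix $\delta$ so small, relative to $\tau$, that Lemma \ref{two} applies to solutions within $\delta$ of $\bv Z$, on small discs centered in $\{\tau/2\le|x|\le7/4\}$. Fix the corresponding $\kappa$, and take $\delta_1\le\min\{\delta,\kappa\}$.

The rescaling of Step 1 preserves the hypotheses on $\bv F$ and $\theta_{ij}$, and replaces $\beta$ by $a\tau^{7/2}\beta\ge\tau^4\beta$. We iterate it until the first index $M$ at which the parameter $\beta_M$ is less than $1/\kappa$. Let $p_m$ be the successive centers, and put $p=p_M$ and $\eps=\tau^M$. Then $\eps\le C\beta^{-1/4}$ and $|p-p_m|\le C\delta\tau^m$. The amplitude at step $m$ is at least $2^{-m}\tau^{3m/2}\ge\tau^{2m}$, which proves (a). Moreover, $\beta_M$ is comparable to $1$, and $\beta_m\to\infty$ as $M-m\to\infty$.

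\emph{Step 3.} Suppose that (b) fails along a sequence with $\delta_1\to0$ and $\beta\to\infty$. Normalize the left-hand side to $1$, so that the quantity in parentheses tends to zero. Let $x_n$ be a maximum point, and put
\[
t_n=\varrho_n(x_n),\qquad \bv\psi^n(y)=t_n^{1/4}\bv\phi^n(p_n+t_ny),\qquad \lambda'_n=t_n^2\lambda_n .
\]
Then $|\bv\psi^n|\le C(|y|+\eps_n/t_n)^{-1/4}$, and $|\bv\psi^n|=1$ at a point of $\bar B_1$. We pass to subsequences as needed.

Assume first that $t_n/\eps_n$ is bounded. By Step 2, the rescaled coefficients $\beta u_m$ are locally bounded and converge, and the rescaled right-hand sides tend to zero. If $|\lambda_n'|\to\infty$, then $\bv\psi^n\to0$ locally uniformly, which is impossible. Otherwise the limit is a nonzero entire solution of \eqref{lin}, with $\bv E=0$ and $\alpha_{lm}=\alpha_{ml}$. Kato's inequality gives
\[
\Delta|\bv\psi|\ge\beta\sum_{l\ne m}\alpha_{lm}\big(u_m|\psi_l|-u_l|\psi_m|\big)=0 .
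\]
Since $\bv\psi$ tends to zero at infinity, this is also impossible.

Assume now that $t_n/\eps_n\to\infty$. By Step 2, Lemma \ref{two} applies near every $y\ne0$ that corresponds to a point of $B_{3/2}$, with a competition parameter tending to infinity. The right-hand sides again tend to zero locally. By parts (b) and (c) of that lemma, it suffices to show that the local differences $\hat\psi^n_i$ tend to zero. This is clear if $|\lambda'_n|\to\infty$.

Otherwise these differences converge to solutions of $(-\Delta+\lambda)w=0$, and two of them agree up to sign wherever both are defined. A circle about the origin passes through three sectors. The limits therefore form an odd solution $w$ on the double cover, with $|w|\le C|y|^{-1/4}$. If $t_n$ does not tend to zero, then $w$ vanishes on an annulus, and hence everywhere. If $t_n\to0$, then $w$ is defined on the cover of $\R^2\setminus\{0\}$, and its Fourier modes have half-integer orders $\pm\nu$ with $\nu\ge1/2$. The bound at the origin excludes the Bessel function $K_\nu(\sqrt\lambda|y|)$, or $|y|^{-\nu}$ if $\lambda=0$. The bound at infinity excludes $I_\nu(\sqrt\lambda|y|)$, or $|y|^\nu$. Thus $w=0$, which is the required contradiction.
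\end{proof}

\begin{thebibliography}{99}
\bibitem{AFK} N. Alikakos, G. Fusco, M. Kowalczyk, Finite dimensional dynamics and interfaces intersecting the boundary: equilibria and quasi-invariant manifold, Indiana Univ. Math. J. 45 (1996), 1119--1155.
\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976), 620--709.
\bibitem{CKL} L. Caffarelli, A. Karakhanyan, F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, J. Fixed Point Theory Appl. 5 (2009), 319--351.
\bibitem{CH} R. Casten, C. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, J. Differential Equations 27 (1978), 266--273.
\bibitem{CF} M. Conti, V. Felli, Coexistence and segregation for strongly competing species in special domains, Interfaces Free Bound. 10 (2008), 173--195.
\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, Asymptotic estimates for the spatial segregation of competitive systems, Adv. Math. 195 (2005), 524--560.
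\bibitem{DD} E. N. Dancer, Y. Du, Competing species equations with diffusion, large interactions, and jumping nonlinearities, J. Differential Equations 114 (1994), 434--475.
\bibitem{DWZ} E. N. Dancer, K. Wang, Z. Zhang, Dynamics of strongly competing systems with many species, Trans. Amer. Math. Soc. 364 (2012), 961--1005.
\bibitem{EIM} S.-I. Ei, R. Ikota, M. Mimura, Segregating partition problem in competition-diffusion systems, Interfaces Free Bound. 1 (1999), 57--80.
\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{IY} R. Ikota, E. Yanagida, A stability criterion for stationary curves to the curvature-driven motion with a triple junction, Differential Integral Equations 16 (2003), 707--726.
\bibitem{JM} S. Jimbo, Y. Morita, Stability of nonconstant steady-state solutions to a Ginzburg--Landau equation in higher space dimensions, Nonlinear Anal. 22 (1994), 753--770.
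\bibitem{Ki} K. Kishimoto, The diffusive Lotka--Volterra system with three species can have a stable non-constant equilibrium solution, J. Math. Biol. 16 (1982), 103--112.
\bibitem{KW} K. Kishimoto, H. Weinberger, The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains, J. Differential Equations 58 (1985), 15--21.
\bibitem{LTr} Z. Li, S. Terracini, Rotating spirals for three-component competition systems, arXiv:2403.00609.
\bibitem{LTb} Z. Li, S. Terracini, Bifurcation for the Lotka--Volterra competition model, arXiv:2404.13410.
\bibitem{LT} Z. Li, S. Terracini, Multiple positive solutions near segregated profiles in Lotka--Volterra competition systems with asymmetric interactions, arXiv:2611.33975.
\bibitem{Ma} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ. Res. Inst. Math. Sci. 15 (1979), 401--454.
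\bibitem{MM} H. Matano, M. Mimura, Pattern formation in competition-diffusion systems in nonconvex domains, Publ. Res. Inst. Math. Sci. 19 (1983), 1049--1079.
\bibitem{MF} M. Mimura, P. C. Fife, A 3-component system of competition and diffusion, Hiroshima Math. J. 16 (1986), 189--207.
\bibitem{STVZ} A. Salort, S. Terracini, G. Verzini, A. Zilio, Rotating spirals in segregated reaction-diffusion systems, Anal. PDE 18 (2025).
\bibitem{SVZ} G. Spadaro, G. Verzini, A. Zilio, Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition, arXiv:2606.28203.
\bibitem{TVZ} S. Terracini, G. Verzini, A. Zilio, Spiraling asymptotic profiles of competition-diffusion systems, Comm. Pure Appl. Math. 72 (2019), 2578--2620.
\bibitem{WZ} K. Wang, Z. Zhang, Some new results in competing systems with many species, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 739--761.
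\end{thebibliography}
\end{document}
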